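\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\Ma}{\mathcal{M}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\w}{\omega}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Polynomial stability using a contour integral]{Polynomial stability for unbounded semigroups using a contour integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Rozendaal and Veraar that, on a Hilbert space, polynomial resolvent growth implies polynomial decay of the smooth orbits of a possibly unbounded $C_{0}$-semigroup. The proof consists of one shift of a contour and Plancherel's theorem. It uses neither Fourier multipliers nor interpolation, and it treats all decay exponents at once. The same argument gives their theorem on spaces with Fourier type $p$, for resolvents with singularities at zero and infinity, and there it attains the endpoint rate.
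\end{abstract}

\maketitle

\section{Introduction}

Let $-A$ generate a $C_{0}$-semigroup $(T(t))_{t\geq0}$ on a Banach space $X$. We ask how fast the solution $u(t)=T(t)x$ of the abstract Cauchy problem
\[
u'(t)+Au(t)=0\quad(t\geq 0),\qquad u(0)=x,
\]
tends to zero, given only bounds for the resolvent of $A$. If $X$ is a Hilbert space and $(\lambda+A)^{-1}$ is bounded on the right half-plane, then the decay is exponential, by the Gearhart--Pr\"uss theorem \cite[Theorem V.1.11]{EN}. If the resolvent grows at infinity, then a uniform rate is available only for smooth $x$.

For uniformly bounded semigroups such rates were found by B\'atkai, Engel, Pr\"uss and Schnaubelt \cite{BEPS} and sharpened by Batty and Duyckaerts \cite{BD}. Borichev and Tomilov \cite{BT} determined the optimal polynomial rate on Hilbert spaces. A first result for unbounded semigroups is \cite[Proposition 3.4]{BEPS}. Rozendaal and Veraar improved it as follows \cite[Theorem 1.1]{RV}.

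\begin{theorem}\label{thm:main}
Let $-A$ generate a $C_{0}$-semigroup $(T(t))_{t\geq0}$ on a Hilbert space $X$. Suppose that $\sigma(A)\subseteq\C_{+}$ and that, for some $\beta>0$ and $K\geq1$,
\[
\|(\lambda+A)^{-1}\|\leq K(1+|\lambda|)^{\beta}\qquad(\Real\lambda\geq0).
\]
Then for every $\tau\geq\beta$ there is a constant $C_{\tau}$ such that
\[
\|T(t)A^{-\tau}\|\leq C_{\tau}t^{1-\tau/\beta}\qquad(t\geq1).
\]
\end{theorem}

The proof in \cite{RV} has several layers. Resolvent growth is converted into boundedness on fractional domains, through the sectorial functional calculus. A preliminary decay estimate supplies a dense set of integrable orbits. Decay of integer order is characterized by Fourier multiplier properties of powers of the resolvent, and this requires a passage from $L^{q}$ bounds to $L^{\infty}$ bounds. Finally, the remaining orders are reached by interpolation. The survey \cite{Roz} and the refinements by Santana and Carvalho \cite{SC} and by Deng, Rozendaal and Veraar \cite{DRV} build on the same scheme.

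Here we prove Theorem \ref{thm:main} without any of these steps. Write $R(\lambda)=(\lambda+A)^{-1}$ and let $\w$ be large. Up to an exponentially small error, $T(t)(\w+A)^{-\tau}$ equals
\begin{equation}\label{eq:idea}
\frac{\w^{2}}{2\pi i}\int R(\lambda+\w)\,\Big[e^{\lambda t}(\w-\lambda)^{-\tau}R(\lambda)\Big]\,R(\lambda+\w)\,\ud\lambda .
\end{equation}
We integrate along the curve $\Real\lambda=-c(1+|\Imag\lambda|)^{-\beta}$. On this curve the bracket is uniformly $O(t^{1-\tau/\beta})$. The two outer factors are square integrable on vectors, by Plancherel's theorem, so the Cauchy--Schwarz inequality finishes the proof.

The ingredients are classical. Moving a contour into the region provided by the Neumann series, in combination with Plancherel's theorem, goes back at least to Lebeau \cite{Leb} and Burq \cite{Burq}. Applying Plancherel's theorem to both the semigroup and its adjoint is familiar from proofs of the Gearhart--Pr\"uss theorem \cite{EN} and from the work of Gomilko \cite{Gom} and of Shi and Feng \cite{SF}. For bounded resolvents, a related argument in the time domain is due to Helffer and Sj\"ostrand \cite{HS}. Our contribution is to combine these ideas in the form \eqref{eq:idea}, where neither a logarithm nor any smoothness is lost.

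The argument also proves the general version of Theorem \ref{thm:main} in \cite[Theorem 4.9 and Corollary 4.11]{RV}, where $X$ has Fourier type $p$ and the resolvent may be singular at zero. This is Theorem \ref{thm:general} below. It includes the endpoint rate, which was left open in \cite{RV}.

Section \ref{sec:prelim} fixes the standard facts that we use. Theorem \ref{thm:main} is proved in Section \ref{sec:Hilbert}, and its generalization in Section \ref{sec:Fourier}. The multiplier characterization \cite[Theorem 4.6]{RV} plays no role in these proofs. For completeness we give a short proof of it in an appendix.

\subsection{Notation}
Banach spaces are complex, $\C_{+}=\{\lambda\in\C\mid\Real\lambda>0\}$, $\N=\{1,2,\ldots\}$ and $\N_{0}=\N\cup\{0\}$. We put $R(\lambda):=(\lambda+A)^{-1}$ for $\lambda\in\rho(-A)$. The Fourier transform is $\mathcal{F}f(\xi)=\widehat{f}(\xi)=\int_{\R}e^{-i\xi t}f(t)\,\ud t$, and $p'$ is the exponent conjugate to $p$. Powers of complex numbers are principal values, contours are oriented upwards, and $a/0=\infty$ for $a\geq0$. The constants implicit in $\lesssim$ and $\eqsim$ do not depend on $t$, $\lambda$, $\xi$ or on the vectors involved.

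\section{Preliminaries}\label{sec:prelim}

\subsection{Semigroups and resolvents}
Throughout, $-A$ generates a $C_{0}$-semigroup $(T(t))_{t\geq0}$ on a Banach space $X$. We fix $M\geq1$ and $\w\geq2$ such that
\[
\|T(t)\|\leq Me^{(\w-2)t}\qquad(t\geq0).
\]
For $\Real\lambda>\w-2$, the operators $R(\lambda)$ and $R(\lambda)^{2}$ are the Laplace transforms of $T(t)$ and $tT(t)$. Hence
\[
Q(\lambda):=R(\lambda+\w)
\]
satisfies $\|Q(\lambda)\|\leq M$ for $\Real\lambda\geq-1$. If $x\in D(A^{2})$, then $(\lambda+\w)^{2}Q(\lambda)^{2}x=x-2Q(\lambda)Ax+Q(\lambda)^{2}A^{2}x$, so
\begin{equation}\label{eq:decay}
\|Q(\lambda)^{2}x\|\lesssim(1+|\lambda|)^{-2}\|x\|_{D(A^{2})}\qquad(\Real\lambda\geq-1).
\end{equation}
For $\xi\in\R$ and $\delta\in[0,1]$, the resolvent identity shows that $B:=I+\delta Q(i\xi-\delta)$ satisfies
\begin{equation}\label{eq:compare}
Q(i\xi-\delta)=BQ(i\xi)=Q(i\xi)B,\qquad\|B\|\leq1+M.
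\end{equation}
By the Neumann series, if $\|R(i\xi)\|\leq W$ then
\begin{equation}\label{eq:Neumann}
i\xi-s\in\rho(-A)\quad\text{and}\quad\|R(i\xi-s)\|\leq2W\qquad(0\leq s\leq\tfrac{1}{2W}).
\end{equation}

\subsection{Sectorial operators}
The following facts can be found in \cite[Chapter 3]{Haase}. For $\tau>0$ one has
\begin{equation}\label{eq:power}
(\w+A)^{-\tau}x=\frac{1}{\Gamma(\tau)}\int_{0}^{\infty}s^{\tau-1}e^{-\w s}T(s)x\,\ud s\qquad(x\in X).
\end{equation}
The operator $A$ is \emph{sectorial} if $(0,\infty)\subseteq\rho(-A)$ and $\sup_{\lambda>0}\|\lambda R(\lambda)\|<\infty$. This is automatic in Theorem \ref{thm:main}. For sectorial $A$, the fractional powers obey the law of exponents and commute with the resolvent, and $D((\eta+A)^{\tau})=D(A^{\tau})$ for all $\eta,\tau\geq0$. In particular, $A^{\tau}(\eta+A)^{-\tau}$ and $(\w+A)^{\tau}(\eta+A)^{-\tau}$ are bounded for $\eta>0$, and so is $(\w+A)^{\tau}A^{-\tau}$ if $0\in\rho(A)$.

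\section{Polynomial stability on Hilbert spaces}\label{sec:Hilbert}

\subsection{A representation formula}
The following lemma holds for every $C_{0}$-semigroup on a Banach space.

\begin{lemma}\label{lem:rep}
For all $\tau\geq0$, $t\geq0$ and $x\in D(A^{2})$,
\[
\Big\|T(t)(\w+A)^{-\tau}x-\frac{\w^{2}}{2\pi i}\int_{\Real\lambda=\w-1}e^{\lambda t}(\w-\lambda)^{-\tau}Q(\lambda)R(\lambda)Q(\lambda)x\,\ud\lambda\Big\|\leq M\w e^{-t}\|x\|.
\]
\end{lemma}

\begin{proof}
Set $E(t):=(1+\w t)e^{-\w t}T(t)$, so that $\|E(t)\|\leq M\w e^{-t}$. By the resolvent identity, used twice, the Laplace transform of $T(t)-E(t)$ is
\[
R(\lambda)-Q(\lambda)-\w Q(\lambda)^{2}=\w^{2}Q(\lambda)R(\lambda)Q(\lambda).
\]
Applied to $x$, this is integrable on the line $\Real\lambda=\w-1$, by \eqref{eq:decay}. Fourier inversion therefore gives
\[
T(t)x-E(t)x=\frac{\w^{2}}{2\pi i}\int_{\Real\lambda=\w-1}e^{\lambda t}Q(\lambda)R(\lambda)Q(\lambda)x\,\ud\lambda,
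\]
which proves the case $\tau=0$. For $\tau>0$, replace $t$ by $t+s$ and integrate against the measure $\Gamma(\tau)^{-1}s^{\tau-1}e^{-\w s}\ud s$ on $(0,\infty)$, which has mass $\w^{-\tau}\leq1$. By \eqref{eq:power} and Fubini's theorem, $T(t+s)$ becomes $T(t)(\w+A)^{-\tau}$ and $e^{\lambda(t+s)}$ becomes $e^{\lambda t}(\w-\lambda)^{-\tau}$. The term with $E$ remains bounded by $M\w e^{-t}\|x\|$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $\rho:=\tau/\beta-1\geq0$, $t\geq1$ and $x\in D(A^{2})$. Put
\[
\delta(\xi):=\frac{1}{2K(1+|\xi|)^{\beta}},\qquad\gamma(\xi):=i\xi-\delta(\xi)\qquad(\xi\in\R).
\]
By the hypothesis and \eqref{eq:Neumann}, $G(\lambda):=(\w-\lambda)^{-\tau}R(\lambda)$ is holomorphic near the closed region between the curve $\gamma$ and the line $\Real\lambda=\w-1$. In this region,
\[
\|G(\lambda)\|\lesssim(1+|\Imag\lambda|)^{\beta-\tau}\eqsim\delta(\Imag\lambda)^{\rho}\leq1.
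\]
By \eqref{eq:decay} and Cauchy's theorem, the integral in Lemma \ref{lem:rep} thus equals
\[
J:=\int_{\gamma}Q(\lambda)\,e^{\lambda t}G(\lambda)\,Q(\lambda)x\,\ud\lambda.
\]
For $\lambda=\gamma(\xi)$ we have
\[
\|e^{\lambda t}G(\lambda)\|\lesssim e^{-t\delta(\xi)}\delta(\xi)^{\rho}\leq t^{-\rho}\sup_{v>0}v^{\rho}e^{-v}\lesssim t^{-\rho}.
\]
Since $\gamma'$ is bounded, \eqref{eq:compare} now yields, for all $y\in X$,
\[
|\langle J,y\rangle|\lesssim t^{-\rho}\int_{\R}\|Q(i\xi)x\|\,\|Q(i\xi)^{*}y\|\,\ud\xi\lesssim t^{-\rho}\|x\|\,\|y\|.
\]
The last step uses the Cauchy--Schwarz inequality and Plancherel's theorem. Indeed, $Q(i\xi)x$ and $Q(-i\xi)^{*}y$ are the Fourier transforms of the functions $e^{-\w s}T(s)x$ and $e^{-\w s}T(s)^{*}y$ on $(0,\infty)$, whose $L^{2}$ norms are at most $M\|x\|$ and $M\|y\|$.

Lemma \ref{lem:rep} and the density of $D(A^{2})$ give $\|T(t)(\w+A)^{-\tau}\|\lesssim t^{-\rho}+e^{-t}\lesssim t^{-\rho}$. As $(\w+A)^{\tau}A^{-\tau}$ is bounded, the theorem follows.\qed

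\section{Polynomial stability under Fourier type assumptions}\label{sec:Fourier}

We now run the same argument in the general setting of \cite{RV}. Recall that $X$ has \emph{Fourier type} $p\in[1,2]$ if $\mathcal{F}:L^{p}(\R;X)\to L^{p'}(\R;X)$ is bounded. This holds with $p=1$ for all Banach spaces, and with $p=2$ for Hilbert spaces.

\subsection{The general theorem}

\begin{definition}\label{def:growth}
Let $\alpha,\beta\geq0$, and set $w(s):=s^{-\alpha}$ for $0<s\leq1$ and $w(s):=s^{\beta}$ for $s\geq1$. We say that $A$ has \emph{resolvent growth $(\alpha,\beta)$} if $\overline{\C_{+}}\setminus\{0\}\subseteq\rho(-A)$ and there is a $K\geq1$ such that $\|R(\lambda)\|\leq Kw(|\lambda|)$ for all $\lambda\in\overline{\C_{+}}\setminus\{0\}$.
\end{definition}

This is equivalent to \cite[Definition 4.1]{RV}.

\begin{theorem}\label{thm:general}
Let $X$ have Fourier type $p\in[1,2]$, and let $\frac1r=\frac1p-\frac1{p'}$. Let $A$ be sectorial with resolvent growth $(\alpha,\beta)$. Let $\sigma,\tau\geq0$ satisfy $\sigma>\alpha-1$ and $\tau>\beta+\frac1r$; if $p=2$, we also allow $\tau=\beta$. Then for every $\rho\in[0,\infty)$ with
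\begin{equation}\label{eq:rho}
\rho\leq\min\Big(\frac{\sigma+1}{\alpha}-1,\ \frac{\tau-r^{-1}}{\beta}-1\Big)
\end{equation}
there is a constant $C_{\rho}$ such that
\[
\|T(t)A^{\sigma}(1+A)^{-\sigma-\tau}\|\leq C_{\rho}t^{-\rho}\qquad(t\geq1).
\]
\end{theorem}

The next lemma replaces the Cauchy--Schwarz step.

\begin{lemma}\label{lem:type}
Let $X$ and $r$ be as in Theorem \ref{thm:general}. There is a constant $C$ such that, for all $x\in X$ and all bounded, piecewise continuous $m:\R\to\La(X)$ with compact support,
\[
\Big\|\int_{\R}Q(i\xi)m(\xi)Q(i\xi)x\,\ud\xi\Big\|\leq C\|m\|_{L^{r}(\R;\La(X))}\|x\|.
\]
\end{lemma}

\begin{proof}
Set $g(\xi):=m(\xi)Q(i\xi)x$. Since $Q(i\cdot)x$ is the Fourier transform of $\mathbf{1}_{(0,\infty)}(s)e^{-\w s}T(s)x$, we have $\|Q(i\cdot)x\|_{L^{p'}}\lesssim\|x\|$. H\"older's inequality gives $\|g\|_{L^{p}}\lesssim\|m\|_{L^{r}}\|x\|$. By Fubini's theorem, the integral in the statement equals $\int_{0}^{\infty}e^{-\w s}T(s)\widehat{g}(s)\,\ud s$. Its norm is $\lesssim\|\widehat{g}\|_{L^{p'}}\lesssim\|g\|_{L^{p}}$.
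\end{proof}

For a singularity at zero, the factor $(-\lambda)^{\sigma}$ would have a branch cut across the region in which we move the contour. We therefore turn only the integer part of $A^{\sigma}$ into a scalar. For the rest we use the moment inequality \cite[Proposition 6.6.4]{Haase}: if $A$ is sectorial and $\theta\in(0,1)$, then
\begin{equation}\label{eq:moment}
\|A^{\theta}y\|\lesssim\|Ay\|^{\theta}\|y\|^{1-\theta}\qquad(y\in D(A)).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:general}]
If $\alpha<1$, then $\|R(\lambda)\|<1/\lambda$ for small $\lambda>0$. In that case $0\in\rho(A)$ by the Neumann series, and $A$ has resolvent growth $(0,\beta)$. Since $A^{\sigma}(1+A)^{-\sigma}$ is bounded, we may therefore assume that either $\alpha=\sigma=0$ or $\alpha\geq1$. Let $t\geq1$ and $x\in D(A^{2})$.

\emph{Step 1: the integrand.} Set $c:=1/(2K)$ and $\delta(\xi):=c/w(|\xi|)$, extended continuously to $\xi=0$. The curve $\gamma(\xi):=i\xi-\delta(\xi)$ is piecewise $C^{1}$ with bounded derivative. Let
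\[
\Omega:=\{\lambda\neq0\mid-\delta(\Imag\lambda)\leq\Real\lambda\leq\w-1\}.
\]
Note that $\delta(\xi)\leq|\xi|$ if $\alpha\geq1$, and that $w(s)\eqsim(1+s)^{\beta}$ if $\alpha=0$. So \eqref{eq:Neumann} shows that $\Omega\subseteq\rho(-A)$ and $\|R(\lambda)\|\lesssim w(|\lambda|)$ on $\Omega$.

Write $\sigma=n+\theta$ with $n\in\N_{0}$ and $\theta\in[0,1)$, and define
\[
P:=A^{\theta}(\w+A)^{-\theta},\qquad G(\lambda):=(-\lambda)^{n}(\w-\lambda)^{-n-\tau}PR(\lambda).
\]
Then $G$ is holomorphic near $\Omega$, and for $\lambda\in\Omega$ we have
\begin{equation}\label{eq:G}
\|G(\lambda)\|\lesssim\begin{cases}|\lambda|^{\sigma-\alpha},&|\Imag\lambda|\leq1,\\ |\Imag\lambda|^{\beta-\tau},&|\Imag\lambda|\geq1.\end{cases}
\end{equation}
This is immediate from the boundedness of $P$, except when $|\Imag\lambda|\leq1$ and $\theta>0$. In that case $\alpha\geq1$, so $\|AR(\lambda)\|=\|I-\lambda R(\lambda)\|\lesssim|\lambda|^{1-\alpha}$. Then \eqref{eq:moment} gives $\|PR(\lambda)\|\lesssim\|A^{\theta}R(\lambda)\|\lesssim|\lambda|^{\theta-\alpha}$, as required.

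\emph{Step 2: moving the contour.} By the binomial theorem,
\begin{align*}
A^{n}(\w+A)^{-n-\tau}&=\sum_{j=0}^{n}\binom{n}{j}(-\w)^{j}(\w+A)^{-\tau-j},\\
(-\lambda)^{n}(\w-\lambda)^{-n-\tau}&=\sum_{j=0}^{n}\binom{n}{j}(-\w)^{j}(\w-\lambda)^{-\tau-j}.
\end{align*}
Apply Lemma \ref{lem:rep} to $Px\in D(A^{2})$ with the exponents $\tau,\ldots,\tau+n$, and take this linear combination. We obtain
\begin{equation}\label{eq:shifted}
\|T(t)A^{\sigma}(\w+A)^{-\sigma-\tau}x\|\lesssim e^{-t}\|x\|+\Big\|\int Q(\lambda)\,e^{\lambda t}G(\lambda)\,Q(\lambda)x\,\ud\lambda\Big\|,
\end{equation}
with the integral taken over $\Real\lambda=\w-1$. By \eqref{eq:decay}, \eqref{eq:G} and Cauchy's theorem, this line can be replaced by $\gamma$. If $\alpha\geq1$, then $\gamma$ passes through the origin. One avoids it along the arc $\{\lambda\in\Omega\mid|\lambda|=\varepsilon\}$, whose contribution is $O(\varepsilon^{\sigma-\alpha+1})$ and vanishes as $\varepsilon\downarrow0$.

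\emph{Step 3: the estimate.} We bound the part of the integral with $|\xi|\leq1$ directly, using \eqref{eq:G} and $\|Q(\lambda)\|\leq M$. For the part with $1\leq|\xi|\leq N$ we use \eqref{eq:compare}, with $B=B(\xi)$, and apply Lemma \ref{lem:type} to
\[
m(\xi):=\mathbf{1}_{[1,N]}(|\xi|)\,\gamma'(\xi)\,e^{\gamma(\xi)t}B(\xi)G(\gamma(\xi))B(\xi).
\]
Letting $N\to\infty$, we find that the integral in \eqref{eq:shifted} has norm $\lesssim(I_{0}+I_{\infty})\|x\|$, where
\[
I_{0}:=\int_{0}^{1}e^{-ct\xi^{\alpha}}\xi^{\sigma-\alpha}\,\ud\xi,\qquad I_{\infty}:=\big\|e^{-ct\xi^{-\beta}}\xi^{\beta-\tau}\big\|_{L^{r}(1,\infty)}.
\]
If $\alpha=0$ then $I_{0}=e^{-ct}$, and if $\beta=0$ then $I_{\infty}\lesssim e^{-ct}$. Otherwise, the substitutions $\xi=t^{-1/\alpha}\eta$ and $\xi=t^{1/\beta}\eta$ give, respectively,
\[
I_{0}\leq t^{1-\frac{\sigma+1}{\alpha}}\int_{0}^{\infty}e^{-c\eta^{\alpha}}\eta^{\sigma-\alpha}\,\ud\eta,\qquad
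I_{\infty}\leq t^{1-\frac{\tau-1/r}{\beta}}\big\|e^{-c\eta^{-\beta}}\eta^{\beta-\tau}\big\|_{L^{r}(0,\infty)}.
\]
The integral and the norm on the right are finite by the assumptions on $\sigma$ and $\tau$. Hence $I_{0}+I_{\infty}\lesssim t^{-\rho}$ in all cases. The theorem follows, because $D(A^{2})$ is dense and $(\w+A)^{\sigma+\tau}(1+A)^{-\sigma-\tau}$ is bounded.
\end{proof}

\subsection{Comparison}
In \cite[Theorem 4.9]{RV}, the operator $A$ is also assumed to be injective, and the inequality \eqref{eq:rho} is strict, apart from its second term when $p=2$. The authors ask whether equality is allowed. Theorem \ref{thm:general} shows that it is, whenever the minimum is finite. For $\alpha=0$ this was already proved in \cite[Theorem 1.1]{DRV}, using multipliers on Besov spaces. For $\alpha\geq1$, the closest result known to us is that of \cite{SC}, which reaches the endpoint up to a logarithmic factor.

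We do not treat the results of \cite{DRV} on real interpolation spaces or on the case $\tau=\beta+\frac1r$ with $p<2$. Nor do we treat the variants in \cite{RV} that assume $R$-boundedness of the resolvent or asymptotic analyticity of the semigroup.

\appendix
\section{Polynomial stability and Fourier multipliers}

This appendix is independent of Sections \ref{sec:Hilbert} and \ref{sec:Fourier}, except for Definition \ref{def:growth}. The proof uses the familiar devices of testing a convolution on a piece of an orbit and averaging in time; compare \cite{Datko,LS,RV}.

Let $A$ have resolvent growth $(\alpha,\beta)$ and let $n\in\N_{0}$. Let $Y$ be a Banach space, continuously embedded in $X$, which is \emph{$(A,n)$-admissible} in the sense of \cite{RV}. This means that $T(t)Y\subseteq Y$ with $\|T(t)\|_{\La(Y)}\lesssim\|T(t)\|_{\La(X)}$, and that $t\mapsto t^{n}T(t)y$ belongs to $L^{1}(0,\infty;X)$ for all $y$ in a dense subspace $Y_{0}$ of $Y$.

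Let $\dot{\Sw}(\R;Y)$ consist of the Schwartz functions whose Fourier transform vanishes to infinite order at zero. We write $m\in\Ma_{p,q}$ if $\|\mathcal{F}^{-1}(m\widehat{f}\,)\|_{L^{q}(\R;X)}\lesssim\|f\|_{L^{p}(\R;Y)}$ for $f\in\dot{\Sw}(\R;Y)$. Set $m_{k}(\xi):=R(i\xi)^{k}$. Up to sign and reflection, these are the symbols in \cite[Theorem 4.6]{RV}.

\begin{theorem}
The following are equivalent:
\begin{enumerate}
\item $\sup_{t\geq0}t^{n}\|T(t)\|_{\La(Y,X)}<\infty$;
\item there are $\psi\in C_{c}^{\infty}(\R)$, $p\in[1,\infty)$ and $q\in[p,\infty]$ such that $\psi m_{k}\in\Ma_{1,\infty}$ and $(1-\psi)m_{k}\in\Ma_{p,q}$ for all $k\in\{n-1,n,n+1\}\cap\N$.
\end{enumerate}
If they hold, then $m_{k}\in\Ma_{p,q}$ for $1\leq k\leq n-1$ and $p\leq q$, for $k=n\geq1$ and $p<q$, and for $k=n+1$ and $(p,q)=(1,\infty)$.
\end{theorem}

\begin{proof}
For $1\leq k\leq n+1$, set $H_{k}(t):=t^{k-1}T(t)/(k-1)!$ for $t\geq0$ and $H_{k}(t):=0$ for $t<0$. If $y\in Y_{0}$, then $H_{k}(\cdot)y$ is integrable. By analytic continuation and continuity, its Laplace transform equals $R(\lambda)^{k}y$ on $\overline{\C_{+}}\setminus\{0\}$. Hence $\mathcal{F}^{-1}(m_{k}\widehat{f}\,)=H_{k}*f$ for $f$ in the dense subspace $\dot{\Sw}(\R)\otimes Y_{0}$ of $\dot{\Sw}(\R;Y)$.

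If (1) holds, then $\|H_{k}(t)\|_{\La(Y,X)}\lesssim(1+|t|)^{k-1-n}$. Young's inequality gives the last assertion, and with it (2) for $\psi=0$, $p=1$ and $q=\infty$.

Conversely, assume (2) for $k=n+1$ only, and write $H:=H_{n+1}$. For $f\in\dot{\Sw}(\R)\otimes Y_{0}$ and $t\geq3$, H\"older's inequality gives
\begin{equation}\label{eq:local}
\int_{t-1}^{t}\|H*f(s)\|_{X}\,\ud s\lesssim\|f\|_{L^{1}(\R;Y)}+\|f\|_{L^{p}(\R;Y)}.
\end{equation}
This extends to $f\in C_{c}^{\infty}(0,1)\otimes Y_{0}$. Indeed, apply it to $f-\phi_{\varepsilon}*f$, where $\phi_{\varepsilon}=\varepsilon\phi(\varepsilon\cdot)$ for a Schwartz function $\phi$ with $\widehat{\phi}=1$ near zero. The right-hand side grows by at most a factor $1+\|\phi\|_{L^{1}}$, and $\phi_{\varepsilon}*(H*f)\to0$ uniformly as $\varepsilon\downarrow0$. For fixed $t$, the left-hand side of \eqref{eq:local} is continuous in $f\in L^{1}(0,1;X)$. So \eqref{eq:local} holds for all $f\in L^{p}(0,1;Y)$.

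Let $y\in Y$. The step functions $v\mapsto T(\lfloor Nv\rfloor/N)y$ on $(0,1)$ have $Y$-norm $\lesssim\|y\|_{Y}$, and they converge in $L^{1}(0,1;X)$ to $f(v):=T(v)y$ as $N\to\infty$. For this $f$, the left-hand side of \eqref{eq:local} is therefore $\lesssim\|y\|_{Y}$. Moreover, $H*f(s)=\frac{1}{n!}\int_{0}^{1}(s-v)^{n}\,\ud v\;T(s)y$ for $s\geq1$. Thus, for $t\geq3$,
\[
t^{n}\|T(t)y\|_{X}\lesssim t^{n}\int_{t-1}^{t}\|T(s)y\|_{X}\,\ud s\lesssim\int_{t-1}^{t}\|H*f(s)\|_{X}\,\ud s\lesssim\|y\|_{Y}.
\]
Since the semigroup is bounded on $[0,3]$, this proves (1).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BEPS} A. B\'atkai, K.-J. Engel, J. Pr\"uss and R. Schnaubelt, Polynomial stability of operator semigroups, \emph{Math. Nachr.} 279 (2006), 1425--1440.

\bibitem{BD} C. Batty and T. Duyckaerts, Non-uniform stability for bounded semi-groups on Banach spaces, \emph{J. Evol. Equ.} 8 (2008), 765--780.

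\bibitem{BT} A. Borichev and Y. Tomilov, Optimal polynomial decay of functions and operator semigroups, \emph{Math. Ann.} 347 (2010), 455--478.

\bibitem{Burq} N. Burq, D\'ecroissance de l'\'energie locale de l'\'equation des ondes pour le probl\`eme ext\'erieur et absence de r\'esonance au voisinage du r\'eel, \emph{Acta Math.} 180 (1998), 1--29.

\bibitem{Datko} R. Datko, Extending a theorem of A. M. Liapunov to Hilbert space, \emph{J. Math. Anal. Appl.} 32 (1970), 610--616.

\bibitem{DRV} C. Deng, J. Rozendaal and M. Veraar, Improved polynomial decay for unbounded semigroups, arXiv:2407.09323.

\bibitem{EN} K.-J. Engel and R. Nagel, \emph{One-Parameter Semigroups for Linear Evolution Equations}, Springer, New York, 2000.

\bibitem{Gom} A. M. Gomilko, Conditions on the generator of a uniformly bounded $C_{0}$-semigroup, \emph{Funct. Anal. Appl.} 33 (1999), 294--296.

\bibitem{Haase} M. Haase, \emph{The Functional Calculus for Sectorial Operators}, Birkh\"auser, Basel, 2006.

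\bibitem{HS} B. Helffer and J. Sj\"ostrand, From resolvent bounds to semigroup bounds, arXiv:1001.4171.

\bibitem{LS} Y. Latushkin and R. Shvydkoy, Hyperbolicity of semigroups and Fourier multipliers, in \emph{Systems, Approximation, Singular Integral Operators, and Related Topics}, Birkh\"auser, Basel, 2001, 341--363.

\bibitem{Leb} G. Lebeau, \'Equation des ondes amorties, in \emph{Algebraic and Geometric Methods in Mathematical Physics}, Kluwer, Dordrecht, 1996, 73--109.

\bibitem{Roz} J. Rozendaal, Operator-valued $(L^{p},L^{q})$ Fourier multipliers and stability theory for evolution equations, arXiv:2204.02223.

\bibitem{RV} J. Rozendaal and M. Veraar, Stability theory for semigroups using $(L^{p},L^{q})$ Fourier multipliers, \emph{J. Funct. Anal.} 275 (2018), 2845--2894; arXiv:1710.00891.

\bibitem{SC} G. S. de Santana and S. L. Carvalho, Refined decay rates of $C_{0}$-semigroups on Banach spaces, arXiv:2311.05121.

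\bibitem{SF} D.-H. Shi and D.-X. Feng, Characteristic conditions of the generation of $C_{0}$ semigroups in a Hilbert space, \emph{J. Math. Anal. Appl.} 247 (2000), 356--376.

\end{thebibliography}

\end{document}
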